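\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cur}[1]{\mathcal{#1}}
\newcommand{\lser}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{[\![#1]\!]}
\newcommand{\weak}[1]{\langle #1\rangle^\dagger}
\newcommand{\tate}[1]{\langle #1\rangle}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ek}{\cur{E}_K}
\newcommand{\ekd}{\cur{E}_K^\dagger}
\newcommand{\Ld}{L^\dagger}
\newcommand{\e}{\mathbf{e}}

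\title{Rigid cohomology over Laurent series fields:\\ Finiteness and base change without Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lazda and P\'al proved that the $\ekd$-valued rigid cohomology of an overconvergent $F$-isocrystal on a smooth curve over $k\lser{t}$ is a finite dimensional lattice in its classical rigid cohomology. We prove the same for smooth varieties of any dimension and isocrystals with no Frobenius structure, assuming only that the classical cohomology of every open subset is finite dimensional. For a smooth curve, base change holds if and only if the classical $H^1$ of the curve itself is finite dimensional. For surfaces the open subsets are needed: we construct an isocrystal of rank one whose classical cohomology vanishes and whose $\ekd$-valued cohomology is infinite dimensional.
\end{abstract}

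\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ has characteristic $p>0$. Let $\ekd$ be the bounded Robba ring over $K$ and $\ek$ its completion, the Amice ring. For a variety $X$ over $k\lser{t}$, Lazda and P\'al \cite{LP1} defined a category $\mathrm{Isoc}^\dagger(X/\ekd)$ of overconvergent isocrystals, together with their cohomology. Each object $E$ gives an overconvergent isocrystal $\hat E$ on $X/\ek$ in Berthelot's sense, and there is a base change morphism
\begin{equation}\label{bc}
H^i_\rig(X/\ekd,E)\otimes_{\ekd}\ek\longrightarrow H^i_\rig(X/\ek,\hat E).
\end{equation}
The main result of \cite{LP2}, Theorem 2.11 there, says that this is an isomorphism of finite dimensional spaces when $X$ is a smooth curve and $E$ has a Frobenius structure.

Our aim is to remove the Frobenius structure, and at the same time the restriction on the dimension. Some hypothesis has to remain, since the classical groups can be infinite dimensional, as they are for a Kummer isocrystal with Liouville exponent. We show that this is the only obstruction, provided that it is tested locally.

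\begin{thrm}[\ref{main}]
Let $X/k\lser{t}$ be a smooth variety and $E\in\mathrm{Isoc}^\dagger(X/\ekd)$. The following are equivalent.
\begin{enumerate}
\item $H^*_\rig(U/\ek,\hat E)$ is finite dimensional for every open $U\subset X$.
\item $H^*_\rig(U/\ekd,E)$ is finite dimensional for every open $U\subset X$.
\end{enumerate}
When they hold, \eqref{bc} is an isomorphism for all $i$, on $X$ and on each of its open subsets.
\end{thrm}

For curves we obtain an exact criterion in terms of a single group.

\begin{thrm}[\ref{curves}]
Let $X/k\lser{t}$ be a smooth curve and $E\in\mathrm{Isoc}^\dagger(X/\ekd)$. Then \eqref{bc} is an isomorphism for all $i$ if and only if $H^1_\rig(X/\ek,\hat E)$ is finite dimensional, if and only if $H^1_\rig(X/\ekd,E)$ is finite dimensional.
\end{thrm}

One would like finite dimensionality of $H^*_\rig(X/\ek,\hat E)$ alone to imply base change in every dimension. This is false.

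\begin{thrm}[\ref{counter}]
Suppose that $k$ is algebraically closed. There are a smooth surface $X/k\lser{t}$ and an $E\in\mathrm{Isoc}^\dagger(X/\ekd)$ of rank one such that $H^i_\rig(X/\ek,\hat E)=0$ for all $i$, while $H^3_\rig(X/\ekd,E)$ is infinite dimensional.
\end{thrm}

Work since \cite{LP2} has concentrated on higher dimensions. Lazda and P\'al treated constant coefficients by cohomological descent in \cite{LPbook}. Liu \cite{Liu1} proved semistable reduction for $F$-isocrystals over $\ekd$, and deduced that their compactly supported cohomology is finite dimensional. Formalisms of six operations have been constructed by Caro \cite{Caro}, relative to $k\pow{t}$, and by Liu \cite{Liu2}, for $K$-valued coefficients of Frobenius type. Qin \cite[\S6.4]{Qin} revisits the overconvergence of rigid cohomology over $k\lser{t}$ by means of stacks. As far as we know, no criterion applying to arbitrary isocrystals was available, even on the affine line. The theorems above make no assumption on exponents or on their differences. By Kedlaya's finiteness theorem \cite{Kfin}, the first applies in particular whenever $\hat E$ has a Frobenius structure, whether or not this is defined over $\ekd$. We do not consider singular varieties or compact supports.

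The proof in \cite{LP2} rests on the local monodromy theorem, whose conclusion fails for our coefficients. In \S\ref{s2} we replace it by the construction of an inverse of the connection, up to a compact operator, which is defined over $\ekd$. The idea of applying polynomials with constant coefficients in $x\nabla$, and then interpolating between two norms, is due to Kedlaya \cite[\S5.3]{Kfin}. Here we use a different polynomial for each Taylor coefficient. Its roots are approximate exponents, found by the method of Christol--Mebkhout and Dwork \cite{CM,Dw}, and finite dimensionality is used only to control the roots which are very close to zero.

We work over a class of fields, introduced in \S\ref{s1}, which contains $\ekd$ and is closed under passage to the generic point of a line. This permits an induction on the dimension in \S\ref{s3}, using finite \'etale maps to affine space and fibrations as in \cite{Kfin}. The counterexample is in \S\ref{s4}.

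\section{Dagger fields and modules with connection}\label{s1}

We write $\cur V$ for the valuation ring of $K$ and $\pi$ for a uniformiser, and normalise $|p|=1/p$. Varieties are separated and of finite type. All norms are non-archimedean, and $C$ denotes a constant which may change from line to line. Recall that $\ekd$ is the union, over $\eta<1$, of the Banach algebras $\cur E_\eta$ of bounded Laurent series converging on $\eta\le|t|<1$, with norms
$$\Big\|\sum_i a_it^i\Big\|_\eta=\sup_i|a_i|\max(1,\eta^i).$$
We take as an axiom the interpolation inequality of \cite[Proposition 2.4.2]{Kfin} and \cite[Lemma 1.16]{LP2}.

\begin{defn}
A \emph{fringed ring} is a commutative normed $K$-algebra $(R,|\cdot|)$, presented as a filtered union, with bounded inclusions, of Banach $K$-algebras $(B,\|\cdot\|_B)$, called its \emph{fringe algebras}. We require that $|\cdot|\le\|\cdot\|_B$, and that each $B$ admits a constant $c_B\ge1$ such that for every $0<\epsilon<1$ there is a fringe algebra $B'\supset B$ with
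\begin{equation}\label{H}
\|b\|_{B'}\le|b|^{1-\epsilon}\,(c_B\|b\|_B)^\epsilon\qquad(b\in B).
\end{equation}
A \emph{dagger field} is a fringed ring $\Ld$ which is a field, and whose norm is multiplicative with value group $|K^\times|$. Its completion is denoted by $L$ and its residue field by $\ell$.
\end{defn}

Thus $\ekd$ is a dagger field: for $B=\cur E_\eta$ take $B'=\cur E_{\eta^\epsilon}$. The field $L$ is also one, with itself as the only fringe algebra. Call a sequence $(b_j)_{j\ge0}$ in a fringed ring \emph{moderate} if it lies in a single $B$ and $\|b_j\|_B\le C^{j+1}$. Taking $\epsilon$ small in \eqref{H} gives the following.

\begin{lem}\label{interp}
\begin{enumerate}
\item Given finitely many $b_i\in R$ and real numbers $c_i>|b_i|$, every fringe algebra is contained in one in which $\|b_i\|<c_i$ for all $i$. In particular $1+b$ is a unit if $|b|<1$.
\item If $(b_j)$ is moderate, $|b_j|=O(\lambda^j)$ and $\lambda<\mu$, then $\|b_j\|_B=O(\mu^j)$ for some fringe algebra $B$.
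\end{enumerate}
\end{lem}

There are two constructions of new fringed rings from a given one $R$.

(a) Put $R\weak{x}=\bigcup_{B,\rho>1}B\tate{x/\rho}$, with the Gauss norm. For a closed interval $I\subset(0,\infty)$, let $B\tate{I}$ be the Banach algebra of Laurent series over $B$ converging for $|x|\in I$. For $s>0$ put $R_s=\bigcup_{B,I}B\tate{I}$, where $s$ is interior to $I$, with the norm $|\sum b_jx^j|_s=\max_j|b_j|s^j$. In both cases \eqref{H} holds coefficient by coefficient, on replacing $\rho$ by $\rho^\epsilon$, or $[s/\rho,s\rho]$ by $[s/\rho^\epsilon,s\rho^\epsilon]$. We write $R\weak{x^{\pm1}}$ for $R_1$.

(b) Let $h=z^e+\sum_{i<e}h_iz^i$ with $e\geq1$ and $|h_i|\le1$. Give $R[z]/(h)$ the norm $|\sum_{i<e}b_iz^i|=\max|b_i|$. Its fringe algebras are the $B[z]/(h)$, normed by $\max\|b_i\|_B\rho^i$, for the pairs $(B,\rho)$ with $\rho>1$ and $\|h_i\|_B\le\rho$. Here \eqref{H} holds with the constant $c_B^e$ and the pair $(B',(c_B\rho)^\epsilon)$.

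For a non-constant monic $g\in R[x]$ of norm at most one, we combine these and put
$$R\weak{x,1/g}=R\weak{y^{\pm1}}[x]/(g(x)-y).$$
A morphism of fringed rings is a homomorphism which does not increase $|\cdot|$ and maps each fringe algebra boundedly into a fringe algebra. By Lemma \ref{interp}(i), extensions of a morphism $R\to S$ to $R\weak{x}$ correspond to elements $a$ of the unit ball of $S$. Extensions to $R\weak{x,1/g}$ correspond to those $a$ for which $g(a)$ is invertible in the unit ball.

Now fix a dagger field $\Ld$. A \emph{box} is a product $U=U_1\times\dots\times U_d$ of non-empty open subsets of $\A^1_\ell$. Iterating the above constructions gives a fringed ring $A_U$ whose unit ball reduces to $\cur O(U)$. By the universal properties it depends only on $U$, and $A_U\subset A_{U'}$ for $U'\subset U$. For $U=\A^d$ it is $W_d=\Ld\weak{x_1,\dots,x_d}$. A hat will always mean that $\Ld$ has been replaced by $L$; so $\hat A_U$ is a Monsky--Washnitzer algebra over $L$.

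\begin{defn}
A \emph{$\nabla$-module} on a box $U$ is a finite $A_U$-module $M$ with commuting $\Ld$-linear operators $\nabla_1,\dots,\nabla_d$ which satisfy the Leibniz rule for $\partial/\partial x_1,\dots,\partial/\partial x_d$. We put $\hat M=M\otimes_{A_U}\hat A_U$. For a box $U'\subset U$ we write $\DR(U',M)$ for the de Rham complex of $M\otimes A_{U'}$ and $H^*(U',M)$ for its cohomology. We say that \emph{base change holds} for $M$ if $\DR(U,M)\otimes_{\Ld}L\to\DR(U,\hat M)$ is a quasi-isomorphism.
\end{defn}

By (b), every finite extension of $\ell$, separable or not, is the residue field of a dagger field of the same degree over $\Ld$. Under such an extension all these rings and complexes are simply tensored up. Finite dimensionality and base change can therefore be checked after extending $\ell$ in this way.

\begin{lem}\label{weier}
Let $R$ be a fringed ring and $f\in R\weak{z}$. Suppose that $|f-h|<1$ for a monic polynomial $h$ of degree $e$ with $|h|\le1$. Then every element of $R\weak{z}$ is uniquely of the form $qf+r$ with $r\in R[z]$ of degree $<e$, and its norm is $\max(|q|,|r|)$.
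\end{lem}

\begin{proof}
For $\rho>1$ close to $1$, the $\rho$-Gauss norm of $f-z^e$ with respect to $|\cdot|$ is less than $\rho^e$. By \eqref{H} the same holds in $B\tate{z/\rho}$ for arbitrarily large $B$. There $(q,r)\mapsto qf+r$ is a small perturbation of the isomorphism $(q,r)\mapsto qz^e+r$, so it is an isomorphism. It preserves the same Gauss norms, and we let $\rho\to1$.
\end{proof}

\begin{lem}\label{free}
Every $\nabla$-module on a box is projective. On $\A^1$ it is free.
\end{lem}

\begin{proof}
Over the dual numbers, $1+\varepsilon\nabla_i$ is an automorphism of $M[\varepsilon]$ which is semilinear for $1+\varepsilon\,\partial/\partial x_i$. The Fitting ideals of $M$ are therefore stable under differentiation. The reduction of a non-zero ideal with this property is a non-zero ideal of $\cur O(U)$ stable under all divided derivatives, so it contains $1$. By Lemma \ref{interp}(i) every Fitting ideal is thus $0$ or $A_U$, and $M$ is projective \cite[Tag 07ZD]{Stacks}.

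By Lemma \ref{weier}, a non-zero ideal of $W_1$ contains a monic polynomial of norm one, and is then generated by its intersection with $\Ld[x]$. Hence $W_1$ is a principal ideal domain.
\end{proof}

We norm a $\nabla$-module, and its versions over fringe algebras, by writing it as a direct summand of a free module. The next lemma is the form of \'etale pushforward that we need.

\begin{lem}\label{push}
Let $h_1,\dots,h_e\in\Ld[x_1,\dots,x_d,z_1,\dots,z_e]$ have integral coefficients. Suppose that $\ell[x,z]/(\bar h)$ is finite over $\ell[x]$ and that $\det(\partial\bar h_i/\partial z_j)$ is invertible in it. Then $A=W_{d+e}/(h)$ is finite over $W_d$, we have $\hat A=A\otimes_{W_d}\hat W_d$, and the $dx_i$ are a basis for the differentials of $A$. A finite $A$-module with integrable connection is therefore a $\nabla$-module on $\A^d$, with the same de Rham complexes over $\Ld$ and over $L$.
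\end{lem}

\begin{proof}
The Jacobian is a unit of $A$ by Lemma \ref{interp}(i), which gives the statement on differentials. The $W_{d+e}$-module $A$ is killed by integral elements $f_1,\dots,f_e$ such that $\bar f_i$ is a monic polynomial in $z_i$ over $\ell[x]$. By Lemma \ref{weier}, $W_{d+e}/(f_e)$ is finite free over $W_{d+e-1}$, and the same basis works with hats. So $A$ is finite over $W_{d+e-1}$, and viewing it in this way does not change $\hat A$. The determinants of $f_1,\dots,f_{e-1}$ acting on $W_{d+e}/(f_e)$ lie in $W_{d+e-1}$, kill $A$, and reduce to powers of the $\bar f_i$. We may thus repeat the argument.
\end{proof}

This applies to $A_U$ for $U=D(\bar g)\subset\A^1$. Indeed Lemma \ref{weier} identifies $A_U$ with $\Ld\weak{w,x,z}/(gz-1,\,w-x-z^p)$, and we project to the coordinate $w$.

We finish the section with two lemmas from functional analysis.

\begin{lem}\label{open}
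Let $f:Z\to V$ and $g_m:Y_m\to V$, $m\ge0$, be bounded linear maps from Banach spaces to a normed space, with $f(Z)\subset\bigcup_mg_m(Y_m)$. Then there are $m$ and $C$ such that for each $z\in Z$ we have $f(z)=g_m(y)$ for some $y$ with $\|y\|\le C\|z\|$.
\end{lem}

\begin{proof}
The images of the Banach spaces $Z\times_VY_m$ cover $Z$. One of them is non-meagre, and the open mapping theorem applies to it.
\end{proof}

For example, suppose that $H^i(U,\hat M)$ is finite dimensional, with a basis represented by cocycles $\omega_l$. A cocycle $z$ over a given fringe algebra can then be written as $du+\sum c_l\omega_l$, where $u$ is defined over a fixed larger fringe algebra and $u$ and the $c_l$ are bounded by $C\|z\|$. In particular the class of $z$ depends continuously on $z$.

\begin{lem}\label{soft}
\begin{enumerate}
\item If $\Ld=\ekd$ and $M$ is a $\nabla$-module on $\A^d$ with finite dimensional cohomology, then base change holds for $M$.
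\item Let $L_0\subset L$ be complete discretely valued fields with a common uniformiser. A $\nabla$-module on a box over $L_0$ has finite dimensional cohomology if and only if its extension to $L$ does.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases the de Rham complex over the smaller field is a countable union of complexes $\cur C_m$ of Banach modules over $B_m$, where $B_m=\cur E_{\eta_m}$ or $L_0$. Each term is a direct summand of a module with an orthogonal basis of monomials. Suppose that the cohomology is finite dimensional. Taking the cone on cocycles which represent a basis, we may assume that the union is acyclic.

For each $m$ we construct, by descending induction on the degree, a bounded $B_m$-linear map $h:\cur C_m\to\cur C_{m'}$, for some $m'$, with $dh+hd$ equal to the inclusion. If $h$ is known in degrees $>i$, then $1-hd$ sends $\cur C^i_m$ boundedly to cocycles. By Lemma \ref{open} its values on the basis have primitives of proportionally bounded norm, after increasing $m'$, and these define $h$ in degree $i$. The homotopies extend $L$-linearly and continuously, so the complex over the larger field is acyclic too. This proves (i) and one half of (ii).

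For the other half, the natural map from the cohomology over $L_0$, tensored with $L$, to the cohomology over $L$ is always injective. To see this, apply continuous $L_0$-linear forms $L\to L_0$ to the coefficients of a relation; there are enough of these by the Hahn--Banach theorem.
\end{proof}

\section{Base change on the affine line without Frobenius}\label{s2}

The goal of this section is the following theorem. It assumes nothing about radii of convergence.

\begin{theo}\label{line}
Let $\Ld$ be a dagger field and $M$ a $\nabla$-module on $\A^1$. If $H^1(\A^1,\hat M)$ is finite dimensional, then base change holds for $M$.
\end{theo}

By Lemma \ref{free} we may write $M=(\Ld\weak{x})^r$ and $\nabla=d/dx+G$. Put $\vartheta=x\,d/dx$ and $D=x\nabla$, so that $\binom Dj=x^j\nabla^j/j!$. For a vector $f$ of Laurent series, $f_j$ denotes the coefficient of $x^j$, and $|f|_I=\max_{s\in I}|f|_s$. Looking at coefficients shows that $M\otimes_{\Ld}L\to\hat M$ is injective. The theorem will follow from a regularity statement.

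\begin{prop}\label{reg}
Suppose that $H^1(\A^1,\hat M)$ is finite dimensional. If $v\in\hat M$ and $\nabla v\in M\otimes_{\Ld}L$, then $v\in M\otimes_{\Ld}L$.
\end{prop}

We first recall what we need about differential equations over $L$. Let $\cur F_s$ be the completion of $L(x)$ for $|\cdot|_s$. A differential module over $\cur F_s$ is \emph{solvable} if its intrinsic radius of convergence is $1$, that is, if $\limsup\|\binom Dj\|^{1/j}\le1$. Call it \emph{totally non-solvable} if it has no non-zero solvable subquotient. Both properties pass to duals, and the second is preserved by tensoring with a solvable module \cite[\S\S6.2, 9.4]{Kbook}.

The logarithms of the subsidiary radii of $\hat M\otimes\cur F_s$ are piecewise affine in $\log s$ \cite[Theorem 11.3.2]{Kbook}. Choose $\rho_0>1$ such that $G$ converges for $|x|\le\rho_0$ and these functions are affine for $1<s<\rho_0$. On this interval each intrinsic radius is either always $1$ or always $<1$. Radii which are log-affine and strictly separated on an open annulus are separated by a direct sum decomposition \cite[Theorem 12.4.2]{Kbook}. So on $1<|x|<\rho_0$ we have
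$$\hat M=N\oplus N',$$
where $N$ is solvable and $N'$ is totally non-solvable at every radius. Let $n$ be the rank of $N$ and $\e$ the projector onto $N$. The theorem of Dwork and Robba \cite{DR} bounds the operator norms on $N$:
\begin{equation}\label{DR}
\Big\|\binom Dj\Big\|_s\le C_s(j+1)^n\qquad(1<s<\rho_0).
\end{equation}

The summand $N'$ is the easy one. The following argument uses approximate inverses in the manner of Robba \cite{Rob}.

\begin{lem}\label{irr}
Let $1<s<\rho_0$ with $s\notin p^\Q$. Every fringe algebra of $\Ld_s$ is contained in a fringe algebra $B\tate{I}$ with the following properties: $\e$ has entries in $B\tate{I}$, and there is an $L$-linear operator $\Gamma$ on $\cur F_s^r$ which preserves $B\tate{I}^r$ and satisfies $\Gamma D=1-\e$.
\end{lem}

\begin{proof}
Every non-zero series in $\Ld_s$ has a single dominant term, so $\Ld_s$ is a dense subfield of $\cur F_s$. Give the ring $\cur D=\cur F_s[\vartheta]$ of differential operators the operator norm, which is $\|\sum a_j\binom\vartheta j\|=\max|a_j|_s$.

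Let $\Delta=\vartheta+G'$ define a totally non-solvable module of rank $h$. The quotient of the module of row vectors $\cur D^h$ by $\cur D^h\Delta$ is its dual. On the separated quotient of this dual, for the quotient seminorm, each $\binom\vartheta j$ has norm $\le1$. The separated quotient is thus solvable, hence zero. So $\cur D^h\Delta$ is dense in $\cur D^h$, and
\begin{equation}\label{T}
\|1-T\Delta\|<1\quad\text{for some }T\in\mathrm{M}_h(\Ld_s[\vartheta]).
\end{equation}

Approximate a basis of $\cur F_s^r$ adapted to $N\oplus N'$ by a basis over $\Ld_s$. In the new basis $D$ has a block matrix $(G_{ab})_{a,b=1,2}$ over $\Ld_s$, and $N\otimes\cur F_s$ is the graph of a matrix $Z$ satisfying
$$\Delta Z:=\vartheta Z+G_{22}Z-ZG_{11}=ZG_{12}Z-G_{21}.$$
As the approximation improves, $Z$, $G_{12}$ and $G_{21}$ tend to zero, and $\Delta$ tends to the operator defining $\mathrm{Hom}(N,N')$. Choose $T$ as in \eqref{T} for this limit. For a good enough approximation we have $|Z|_s\le1$ and
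$$\|1-T\Delta\|<1,\qquad\|T\|\,|G_{12}|_s<1,\qquad\|T\|\,|G_{21}|_s<1.$$
Then $Z$ is the unique fixed point in the unit ball of the contraction
$$Z\longmapsto(1-T\Delta)Z+T(ZG_{12}Z-G_{21}).$$
The three inequalities involve finitely many elements of $\Ld_s$, so by Lemma \ref{interp}(i) they persist in some fringe algebra. The contraction has a fixed point there as well, which must be $Z$. Thus $N\otimes\cur F_s$ is defined over $\Ld_s$. By symmetry so is $N'\otimes\cur F_s$, and therefore so is $\e$.

Finally apply \eqref{T} to $N'$, in a basis over $\Ld_s$, and put $\Gamma=\sum_{i\ge0}(1-TD)^iT(1-\e)$. By Lemma \ref{interp}(i) the series also converges over arbitrarily large fringe algebras.
\end{proof}

The module $N$ may have Liouville exponents, and need not have a basis in which the matrix of $D$ is constant. However, it has bases in which this is very nearly so. In the next two lemmas we work over $L$, we assume $n\geq1$, and $I\subset(1,\rho_0)$ is a closed interval with $s$ in its interior. We write $N_I$ for the free $L\tate{I}$-module of sections of $N$. The basis $u_i$ below is the one from Dwork's construction of exponents \cite{Dw}; see also \cite[\S13.5]{Kbook}.

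\begin{lem}\label{almost}
There is $c>0$ such that for every large $m$ there is a polynomial $\chi=\prod_{i=1}^n(X-\alpha_i)$, with $\alpha_i\in\Z_p$, having the following property. Put $J=2p^m$. Each $v\in N_I$ can be written near $|x|=s$ as $v=v'+\sum_{l=-J}^Jv^{(l)}$, where
$$|v'|_s\le p^{-cp^m}|v|_I,\qquad|\chi(D-l)v^{(l)}|_s\le p^{-cp^m}|v|_I.$$
\end{lem}

\begin{proof}
Let $f$ be a function on $\Z_p$, with values in a finite extension of $L$, which is analytic on the closed discs of radius $p^{-m}$ about the points of $\Z_p$. Let $\|f\|_m$ be its supremum norm on these discs. By Amice's theorem \cite{Am}, the polynomials $\lfloor j/p^m\rfloor!\binom Xj$ are an orthonormal basis for such functions. By \eqref{DR} we may therefore substitute $D$ in the Mahler expansion of $f$, and at all radii in $I$ we get
\begin{equation}\label{calc}
\|f(D)\|\le Cp^{mn}\|f\|_m.
\end{equation}
Since polynomials are dense, $f\mapsto f(D)$ is multiplicative and $f(D)x=xf(D+1)$. The characteristic functions of the cosets $a+p^m\Z_p$ thus give projectors $\Pi_a$, of norm $p^{O(m)}$. They make $N_I$ a $\Z/p^m$-graded module over $L\tate{I}$, with $x$ in degree one.

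Take a basis $e_i$ of $N_I$ and expand
$$1=\det(e_1,\dots,e_n)=\sum_{a_1,\dots,a_n}\det(\Pi_{a_1}e_1,\dots,\Pi_{a_n}e_n).$$
Some summand $\tau$ has a constant term of norm $\ge1$; put $u_i=\Pi_{a_i}e_i$ for this summand. Then $1\le|\tau|_\rho\le p^{O(m)}$ for $\rho\in I$. Fix $I'=[sp^{-\kappa},sp^\kappa]$ in the interior of $I$, with $\kappa>0$. The Newton polygon shows that $\tau$ has $O(m)$ zeros with $|x|\in I'$. But the zero set of $\tau$ is the support of the graded module $N_I/(u_1,\dots,u_n)$, so it is stable under multiplication by $p^m$-th roots of unity. For large $m$ there are therefore no zeros over $I'$. So the $u_i$ are a basis of $N_{I'}$, and the norms that they define differ from the given ones by a factor $p^{O(m)}$.

Cutting $\Z/p^m$ at the largest gap between the $a_i$, we may represent the $a_i$ by integers in $[-p^m,p^m]$ whose differences are at most $(1-1/n)p^m$. The basis $w_i=x^{-a_i}u_i$ has degree zero, so the matrix of $D$ in this basis is a series in $x^{p^m}$. Let $H$ be its constant term, and let $D_0$ be the operator given by $\vartheta+H$ in this basis. In the basis $u_i$, the matrix of $D$ is bounded by $p^{O(m)}$ on $I'$. The matrix of $D-D_0$ consists of some of its terms, each with an exponent of $x$ outside the open interval $(-p^m/n,p^m/n)$. Hence
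$$\|D-D_0\|_s\le p^{O(m)-\kappa p^m/n}.$$

Let $\lambda$ be an eigenvalue of $H$, at distance $\varrho$ from $\Z_p$. If $\varrho>0$, then \eqref{calc}, applied to $1/(X-\lambda)$ at the first level where this function is analytic, gives $\|(D-\lambda)^{-1}\|_s\le C\max(1,\varrho^{-n-1})$. On the other hand $D_0-\lambda$ has a non-zero kernel, so $\|(D-\lambda)^{-1}\|_s\|D-D_0\|_s\ge1$. There is therefore $c'>0$ such that, for large $m$, both $\varrho$ and $\|D-D_0\|_s$ are at most $p^{-c'p^m}$. Let the $\alpha_i$ be points of $\Z_p$ nearest to the eigenvalues of $H$.

Expand $v=\sum_{l\in\Z}v^{(l)}$ with $v^{(l)}\in\sum_iLx^lw_i$. By the Cayley--Hamilton theorem, $v^{(l)}$ is killed by the characteristic polynomial of $H$ evaluated at $D_0-l$. Hence $|\chi(D-l)v^{(l)}|_s\le Cp^{-c'p^m}|v^{(l)}|_s$. Since $x^lw_i=x^{l-a_i}u_i$, we have $|v^{(l)}|_s\le p^{O(m)}|v|_I$ for every $l$, with an extra factor $p^{-\kappa p^m}$ when $l\notin[-J,J]$. Any $c<\min(c',\kappa)$ will do.
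\end{proof}

We can now construct the polynomials mentioned in the introduction.

\begin{lem}\label{poly}
For every $\delta>0$ there are polynomials $Q_j=1-XQ'_j$, with $Q'_j\in\Q_p[X]$ for $j\ge0$, such that:
\begin{enumerate}
\item $Q_j$ has degree at most $C(j+1)$ and coefficients of norm at most $C^{j+1}$;
\item at each fixed radius in $(1,\rho_0)$, the operators $Q_j(D)$ and $Q'_j(D)$ on $N$ have norm at most $p^{n\delta j+o(j)}$;
\item $|D^{2n}Q_j(D)v|_s\le p^{-\delta j+o(j)}|v|_I$, uniformly in $v\in N_I$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{almost} with the least permitted $m$ such that $cp^m\ge(n+1)\delta j$. Then $J\le C(j+1)$. For each $i$ choose an integer $l_i\in[-J,J]$ minimising $|\alpha_i+l_i|$, and call $i$ \emph{resonant} if $|\alpha_i+l_i|<p^{-\delta j}$. Put
$$Q_j=\prod_{(i,l)}\Big(1-\frac X{\alpha_i+l}\Big),\qquad P=\prod_{i\text{ resonant}}(X-\alpha_i-l_i).$$
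The first product runs over $1\le i\le n$ and $-J\le l\le J$, omitting $(i,l_i)$ for resonant $i$.

For $l\ne l_i$ we have $|\alpha_i+l|\ge|l-l_i|$, whence
$$\prod_{l\ne l_i}|\alpha_i+l|\ge|(J+l_i)!\,(J-l_i)!|\ge|(2J)!|.$$
The coefficients of $Q_j$ are thus bounded by $|(2J)!|^{-n}p^{n\delta j}$, which proves (i). For $X\in\Z_p$ and $-J\le l_0\le J$ we have
$$\prod_{l\ne l_0}|X-\alpha_i-l|\le|(J+l_0)!\,(J-l_0)!|\le2J\,|(2J)!|.$$
It follows that $Q_j$, $PQ_j$ and all the polynomials $PQ_j/\chi(X-l_0)$ are bounded on $\Z_p$ by $(2J)^np^{n\delta j}$. The same then holds for their Mahler coefficients. As $\binom Xi/X=\binom{X-1}{i-1}/i$, it holds for $Q'_j$ with an extra factor $\deg Q_j$. By \eqref{DR}, all these polynomials give operators of norm at most $p^{n\delta j+o(j)}$. This proves (ii). Applying $P(D)Q_j(D)$ to the decomposition in Lemma \ref{almost}, we also get
$$|P(D)Q_j(D)v|_s\le p^{n\delta j+o(j)-cp^m}|v|_I\le p^{-\delta j+o(j)}|v|_I.$$
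Finally divide $X^{2n}=P_1P+P_2$ in $\Z_p[X]$, with $\deg P_2<\deg P\le n$. Each coefficient of $P_2$ is an integral homogeneous polynomial of degree $\ge n+1$ in the roots of $P$, so has norm at most $p^{-(n+1)\delta j}$. Together with (ii) and the last display, this gives (iii).
\end{proof}

Finite dimensionality enters through the next estimate. What matters is that $\gamma$ does not depend on $s$.

\begin{lem}\label{apriori}
Suppose that $H^1(\A^1,\hat M)$ is finite dimensional. There is $\gamma>0$ such that for every $1<s<\rho_0$ there is $C_s$ with
$$|f_j|\le C_s\max\big(|D^{2n}f|_s,\ p^{-\gamma j}|f|_s\big)\qquad(j\ge0)$$
for all vectors $f$ of Laurent series over $L$ converging at $|x|=s$.
\end{lem}

\begin{proof}
The operator $\Theta=D^{2n}$ has finite dimensional kernel and cokernel on $\hat M$, because $x$ and $\nabla$ do. Write $f=f_++f_-$, where $f_+$ contains the terms of degree $\ge0$. Then
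$$\Theta f_+=(\Theta f)_+-(\Theta f_-)_+,\qquad|(\Theta f_-)_+|_{\rho_0}\le C|f_-|_{\rho_0}\le C|f|_s.$$
Fix a complement $\Omega$ to $\Theta\hat M$ in $\hat M$, and apply Lemma \ref{open} at the radii $s$ and $\rho_0$. Modulo $\Omega$ we obtain $(\Theta f)_+\equiv\Theta g$ and $(\Theta f_-)_+\equiv\Theta g'$, with $g,g'\in\hat M$ and
$$|g|_1\le C_s|\Theta f|_s,\qquad|g'|_{p^\gamma}\le C|f|_s,$$
where $\gamma>0$ is independent of $s$. Then $h=f_+-g+g'$ lies in $\ker\Theta$, and $|h|_1\le C_s|f|_s$. Decrease $\gamma$ so that all of $\ker\Theta$ converges at radius $p^\gamma$. All norms on this kernel are equivalent, so $|h|_{p^\gamma}\le C_s|f|_s$. Now take coefficients in $f_+=g-g'+h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
Write $Dv=\sum c_iw_i$ with $c_i\in L$ and $w_i\in M$. Shrink $\rho_0$ so that $v$ converges at radius $\rho_0$, and so that $G$ and the $w_i$ have entries in some $B\tate{x/\rho_0}$. We make the remaining choices in the following order. Take $\gamma$ from Lemma \ref{apriori}. Choose $\delta>0$ with $(n+1)\delta<\gamma$ and $\rho_1:=p^{(n+1)\delta}<\rho_0$. Choose $s\notin p^\Q$ with $1<s<p^{\delta/2}$. By Lemma \ref{irr}, after enlarging $B$ we obtain $\Gamma$ and an interval $I\subset(1,p^{\delta/2})$; let $\beta$ be its upper end point. Finally take the $Q_j$ from Lemma \ref{poly}, or $Q_j=1$ if $n=0$.

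For every $j$ we have the identity of operators
$$1=\big(\Gamma+Q'_j(D)\e\big)D+Q_j(D)\e.$$
Apply the $j$-th identity to $v$ and keep only the $j$-th coefficient. This gives
$$v=\cur P(Dv)+\cur Kv,$$
where $\cur Pw$ and $\cur Ku$ are the power series defined by
$$(\cur Pw)_j=(\Gamma w)_j+(Q'_j(D)\e w)_j,\qquad(\cur Ku)_j=(Q_j(D)\e u)_j\qquad(j\ge0).$$
By Lemma \ref{poly}(i), the operators $Q_j(D)\e$ and $Q'_j(D)\e$ preserve $B\tate{I}^r$ and have norm at most $C^{j+1}$ there.

In particular, the sequence $(Q'_j(D)\e w_i)_j$ is moderate. By Lemma \ref{poly}(ii) at the radius $\rho_1$, its norm over $L$ is at most $p^{-\delta j+o(j)}$. Since $\beta<p^{\delta/2}$ and $\Gamma w_i\in B\tate{I}^r$, Lemma \ref{interp}(ii) shows that $\cur Pw_i\in B'\tate{x/\beta}^r$ for some fringe algebra $B'$.

Next let $u\in L\tate{x/\beta}^r$, and apply Lemma \ref{apriori} to $f=Q_j(D)\e u$. By Lemma \ref{poly}(ii) and (iii),
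$$|(\cur Ku)_j|\le p^{o(j)}\max\big(p^{-\delta j},p^{(n\delta-\gamma)j}\big)|u|_\beta=p^{-\delta j+o(j)}|u|_\beta.$$
The matrix entries $\cur K_{jl}\in\mathrm M_r(B)$ of $\cur K$ therefore satisfy
$$|\cur K_{jl}|\le p^{-\delta j+o(j)}\beta^l,\qquad\|\cur K_{jl}\|_B\le C^{j+1}\beta^l.$$
By \eqref{H}, after enlarging $B'$ we have $\|\cur K_{jl}\|_{B'}\le Cp^{-\delta j/2}\beta^l$. Let $\cur K'$ be obtained from $\cur K$ by replacing a sufficiently large finite number of its first rows by zero. Then $\cur K'$ has norm $<1$ on both $B'\tate{x/\beta}^r$ and $L\tate{x/\beta}^r$. The vector $(\cur K-\cur K')v$ is a polynomial, so
$$v=(1-\cur K')^{-1}\Big(\sum_ic_i\cur Pw_i+(\cur K-\cur K')v\Big)$$
is a finite $L$-linear combination of elements of $B'\tate{x/\beta}^r\subset M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Proposition \ref{reg} shows that the base change map is bijective on $H^0$ and injective on $H^1$. For each small $\rho>1$ the map $L\tate{x/\rho}^r\to H^1(\A^1,\hat M)$ is continuous, by Lemma \ref{open}. Polynomials are dense in the source and the target is finite dimensional, so every class is represented by a polynomial. This gives surjectivity.
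\end{proof}

Over the bounded Robba ring the theorem has a converse.

\begin{prop}\label{converse}
Let $\Ld=\ekd$. If $H^1(\A^1,M)\otimes_{\ekd}\ek\to H^1(\A^1,\hat M)$ is injective, then $H^1(\A^1,\hat M)$ is finite dimensional.
\end{prop}

\begin{proof}
Suppose that $G$ has entries in $\cur E_\eta\tate{x/\rho_0}$, and put $\hat M_\rho=\ek\tate{x/\rho}^r$. Fix $1<\rho\le\rho_0^{1/2}$, and let $Z$ be the closure of $\nabla\hat M_\rho$ in $\hat M_\rho$. We will show that $Z\subset\nabla\hat M$, and that the codimension of $Z$ is bounded independently of $\rho$. This suffices.

An element $z\in Z$ can be written as $\sum c_l\nabla v_l$, where $c_l\to0$ in $K$, $|\nabla v_l|_\rho\le1$, and the $v_l$ are polynomial vectors over $\cur V\pow{t}[1/pt]$. Fix $b\in\ek\setminus\ekd$, and choose $b_l\in\cur V\pow{t}[1/pt]$ with $|b_l|\le|b|$ and $|b-b_l|\,|v_l|_\rho\le1$. We have $\|t^\nu a\|_\eta\le\max(|a|,\eta^\nu\|a\|_\eta)$. So for large enough integers $\nu_l$, the sequences $t^{\nu_l}\nabla v_l$ and $b_lt^{\nu_l}\nabla v_l$ are bounded over $\cur E_\eta\tate{x/\rho}$. For every null sequence $a=(a_l)$ in $K$ we get two elements of $M$,
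$$f_a=\sum a_lt^{\nu_l}\nabla v_l,\qquad f'_a=\sum a_lb_lt^{\nu_l}\nabla v_l,$$
and $bf_a-f'_a=\nabla\sum a_l(b-b_l)t^{\nu_l}v_l$ lies in $\nabla\hat M$. As $1$ and $b$ are linearly independent over $\ekd$, injectivity forces $f_a\in\nabla M$. Apply Lemma \ref{open} to $a\mapsto f_a$, evaluate on the standard basis vectors, and divide by $t^{\nu_l}$, which has norm one in $\ek$. We find $\rho'>1$ and a bounded sequence $u_l\in\hat M_{\rho'}$ with $\nabla u_l=\nabla v_l$. Thus $z=\nabla\sum c_lu_l$.

Now let $\phi_1,\dots,\phi_h$ be linearly independent continuous forms on $\hat M_\rho/Z$. Let $V_j$ be the space of polynomial vectors of degree $<j$, and let $T_j:xV_j\to V_j$ be $\nabla$ followed by truncation. We use the norm $|\cdot|_{\rho_0}$ on both sides. Then $\|T_j\|\le c$, for some $c\ge1$ independent of $j$ and $\rho$. In the monomial bases $T_j$ is triangular, so its top exterior power has norm
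$$|j!|^r\rho_0^{-rj}\ge(p\rho_0)^{-rj}.$$
As $\phi_i$ kills $\nabla v$, and $\nabla v-T_jv$ has only terms of degree $\ge j$, the form $\phi_iT_j$ has norm at most $C(\rho/\rho_0)^j$. The norm of $\phi_1\wedge\dots\wedge\phi_h$ on $V_j$ is bounded below for large $j$. Completing this wedge by coordinate forms, we see that the top exterior power of $T_j$ has norm at most $Cc^{rj}\rho_0^{-hj/2}$. Letting $j\to\infty$ gives $h\le2r\log(cp\rho_0)/\log\rho_0$.
\end{proof}

\section{Finiteness and base change for smooth varieties}\label{s3}

We now prove the two positive results stated in the introduction.

\begin{theo}\label{main}
Let $X/k\lser{t}$ be a smooth variety and $E\in\mathrm{Isoc}^\dagger(X/\ekd)$. The following are equivalent.
\begin{enumerate}
\item $H^*_\rig(U/\ek,\hat E)$ is finite dimensional for every open $U\subset X$.
\item $H^*_\rig(U/\ekd,E)$ is finite dimensional for every open $U\subset X$.
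\end{enumerate}
When they hold, \eqref{bc} is an isomorphism for all $i$, on $X$ and on each of its open subsets.
\end{theo}

\begin{theo}\label{curves}
Let $X/k\lser{t}$ be a smooth curve and $E\in\mathrm{Isoc}^\dagger(X/\ekd)$. Then \eqref{bc} is an isomorphism for all $i$ if and only if $H^1_\rig(X/\ek,\hat E)$ is finite dimensional, if and only if $H^1_\rig(X/\ekd,E)$ is finite dimensional.
\end{theo}

We begin over an arbitrary dagger field. A $\nabla$-module $M$ on a box is \emph{convergent} if $|\nabla_i^jm/j!|\lambda^j\to0$ as $j\to\infty$, for all $i$, all $m\in M$ and all $0<\lambda<1$. By the Leibniz rule this can be checked on generators. It is therefore preserved by shrinking the box, by extending the dagger field, and by passing to the fibre $M_a=M/(x_1-a)M$. The sequence $\nabla_i^jm/j!$ is always moderate.

We need a Gysin sequence; for the classical one see \cite{Tsu}. We write $x$ for the first coordinate.

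\begin{lem}\label{gysin}
Let $M$ be a convergent $\nabla$-module on a box $U\times Y$, with $U\subset\A^1$. Let $a_1,\dots,a_h$ be integral elements of $\Ld$ whose reductions are distinct points of $U$, and let $U'$ be the complement of these points in $U$. Then $\DR(U\times Y,M)$ is a subcomplex of $\DR(U'\times Y,M)$, and multiplication by the forms $dx/(x-a_i)$ gives a quasi-isomorphism
$$\bigoplus_i\DR(Y,M_{a_i})[-1]\longrightarrow\DR(U'\times Y,M)/\DR(U\times Y,M).$$
It is compatible with the passage from $M$ to $\hat M$.
\end{lem}

\begin{proof}
Put $R=A_Y$ and $A=A_{U\times Y}$. The elements of $A_{U'\times Y}$ are series in the $(x-a_i)^{-1}$ whose coefficients decay geometrically in a fringe algebra of $A$. The operators $f\mapsto(f-f(a_i))/(x-a_i)$ on $A$ do not increase $|\cdot|$, and are bounded on arbitrarily large fringe algebras. By \eqref{H}, we can therefore expand such a series in partial fractions term by term. This gives
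$$A_{U'\times Y}/A=\bigoplus_i\cur Q_i,\qquad\cur Q_i=(x-a_i)^{-1}R\weak{(x-a_i)^{-1}},$$
the sum being direct because it is so modulo $\pi$. It is enough to treat one summand $\cur Q$, and we may take $a_i=0$.

Let $\cur H\subset R\pow{x}$ be the ring of series $\sum c_jx^j$ such that $(c_j)$ is moderate and $|c_j|\lambda^j\to0$ for all $\lambda<1$. Taylor expansion maps $A$ into $\cur H$. By Lemma \ref{interp}(ii), the action of $A$ on $\cur Q$ extends to $\cur H$: one multiplies and discards the terms of degree $\ge0$. Over $R\pow{x}$ there are mutually inverse horizontal isomorphisms between $M\otimes_AR\pow{x}$ and $M_0\otimes_RR\pow{x}$, given by
$$m\longmapsto\sum_j\frac{\nabla_1^jm}{j!}\Big|_{x=0}x^j,\qquad m|_{x=0}\longmapsto\sum_j(-x)^j\frac{\nabla_1^jm}{j!}.$$
Both are defined over $\cur H$, because $M$ is convergent. Hence $M\otimes_A\cur Q\cong M_0\otimes_R\cur Q$, compatibly with all the $\nabla_i$. It remains to observe that $\partial/\partial x$ is injective on $\cur Q$, and that $Rx^{-1}$ is a complement to its image.
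\end{proof}

To treat the generic fibre of $x:\A^d\to\A^1$, put
$$F^\dagger=\bigcup_UA_U,\qquad F^\sharp=\bigcup_U\hat A_U,$$
where $U$ runs over the non-empty open subsets of $\A^1_\ell$. These are fringed rings, with the fringe algebras of all the $A_U$ and $\hat A_U$ respectively. By Lemma \ref{interp}(i) they are dagger fields, with residue field $\ell(x)$. They have the same completion $F$, the completion of $L(x)$ for the Gauss norm. A $\nabla$-module $M$ on $\A^d$ gives $\nabla$-modules $M_{F^\dagger}$, $M_{F^\sharp}$ and $M_F$ on $\A^{d-1}$ over these three fields.

Call a $\nabla$-module on $\A^d$ over a complete field \emph{locally finite} if its cohomology on every box is finite dimensional.

\begin{lem}\label{fibres}
Suppose that $\ell$ is uncountable and that $\hat M$ is convergent and locally finite. Then $\hat M$ remains locally finite after a finite extension of $\ell$. Moreover its fibres $\hat M_a$, for integral $a\in L$, and its generic fibre $M_F$ are locally finite.
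\end{lem}

\begin{proof}
Consider a box over a finite extension of $\ell$. We use induction on the number of its factors which are not defined over $\ell$. Reordering the coordinates, write it as $U\times Y$, where $U$ is such a factor. Choose a non-empty open $V\subset U$ defined over $\ell$, and extend the field until all the points outside $V$ are rational. By induction the cohomology of $\A^1\times Y$ and of $V\times Y$ is finite dimensional. By Lemma \ref{gysin} so is that of $Y$ in the fibre over each point outside $V$. By the same lemma, so is that of $U\times Y$.

For $\hat M_a$ apply Lemma \ref{gysin} to $(\A^1\setminus\{\bar a\})\times Y\subset\A^1\times Y$.

Finally let $Y$ be a box over $\ell(x)$. The module $\hat M$ is described by an idempotent matrix and by connection matrices, so by countably many elements of $L$. Hence there is a closed subfield $L_0\subset L$, containing $\pi$ and with countable residue field $\ell_0$, such that $\hat M$ is defined over $L_0$ and $Y$ over $\ell_0(x)$. Then $M_F$ descends to a module $M_{F_0}$ over the completion $F_0$ of $L_0(x)$. As $\ell$ is uncountable, some integral $a\in L$ has reduction transcendental over $\ell_0$. The substitution $x\mapsto a$ is an isometric embedding $F_0\to L$. It carries $M_{F_0}$ to $\hat M_a$, and $Y$ to a box over $\ell$, on which $\hat M_a$ has finite dimensional cohomology. Now apply Lemma \ref{soft}(ii), first to $F_0\to L$ and then to $F_0\to F$.
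\end{proof}

\begin{prop}\label{affine}
Let $\Ld$ be a dagger field with uncountable residue field, and $M$ a convergent $\nabla$-module on $\A^d$. If $\hat M$ is locally finite, then base change holds for $M$.
\end{prop}

\begin{proof}
We use induction on $d$, for all $\Ld$ at once; the case $d=0$ is trivial. Put $Y=\A^{d-1}$. For a non-empty open $U\subset\A^1$ let $\cur G(U)$ be the cone of
$$\DR(U\times Y,M)\otimes_{\Ld}L\to\DR(U\times Y,\hat M).$$
The map $\cur G(\A^1)\to\cur G(U)$ is a quasi-isomorphism. Indeed, we may extend $\ell$ so that the points outside $U$ are rational. Base change holds on their fibres by Lemma \ref{fibres} and induction, and we apply Lemma \ref{gysin}. So it suffices to show that $\varinjlim_U\cur G(U)$ is acyclic.

By Lemma \ref{fibres}, the induction hypothesis applies to both $M_{F^\dagger}$ and $M_{F^\sharp}$. The cohomology of each becomes $H^*(Y,M_F)$ on tensoring with $F$. Thus $N^i=H^i(Y,M_{F^\dagger})$ is finite dimensional over $F^\dagger$, and
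$$N^{i\sharp}:=N^i\otimes_{F^\dagger}F^\sharp\cong H^i(Y,M_{F^\sharp}).$$
The operator $\nabla_1$ acts on these spaces; write $H^0$ and $H^1$ for its kernel and cokernel. Since $\varinjlim_UA_{U\times Y}=F^\dagger\weak{x_2,\dots,x_d}$, there are exact sequences
\begin{equation}\label{leray}
0\to H^1(N^i)\to\varinjlim_UH^{i+1}(U\times Y,M)\to H^0(N^{i+1})\to0,
\end{equation}
and likewise for $\hat M$ and the $N^{i\sharp}$. So we must prove that $H^*(N^i)\otimes_{\Ld}L\to H^*(N^{i\sharp})$ is bijective for each $i$.

Choose cocycles $\omega_l\in\DR(Y,M_{F^\dagger})$ representing a basis of $N^i$. For small $U$, both the $\omega_l$ and the matrix of $\nabla_1$ in this basis are defined over $U$. We obtain free $\nabla$-modules $N_U$ on $U$, with union $N^i$; the union of the $\hat N_U$ is $N^{i\sharp}$.

These modules are convergent. Indeed, given $\mu>1$, Lemma \ref{interp}(ii) shows that the cocycles $\nabla_1^j\omega_l/j!$ have norm $O(\mu^j)$ over some fringe algebra. By Lemma \ref{open}, their classes in the finite dimensional space $H^i(Y,M_F)$ also have norm $O(\mu^j)$.

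Lemma \ref{gysin}, applied to $\hat N_U$ after finite extensions of $\ell$, now shows that $H^1(U,\hat N_U)$ injects into $H^1(N^{i\sharp})$. By the analogue of \eqref{leray} it injects into $\varinjlim_{U'}H^{i+1}(U'\times Y,\hat M)$. This injection sends the class of $\sum f_l[\omega_l]$ to that of $dx\wedge\sum f_l\omega_l$, which is a closed form on $U\times Y$. Its image therefore lies in the image of the finite dimensional space $H^{i+1}(U\times Y,\hat M)$. Hence $H^1(U,\hat N_U)$ is finite dimensional.

Push $N_U$ forward to $\A^1$, as explained after Lemma \ref{push}. Theorem \ref{line} shows that base change holds for $N_U$, and we take the limit over $U$.
\end{proof}

It remains to translate this into rigid cohomology. Take $\Ld=\ekd$; its residue field $k\lser{t}$ is uncountable.

\begin{lem}\label{compare}
Let $f:X\to\A^d_{k\lser{t}}$ be finite \'etale and $E\in\mathrm{Isoc}^\dagger(X/\ekd)$. There is a convergent $\nabla$-module $M$ on $\A^d$ whose base change map is \eqref{bc}, and such that $H^*(U,\hat M)=H^*_\rig(f^{-1}(U)/\ek,\hat E)$ for every box $U$.
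\end{lem}

\begin{proof}
Write $\cur O(X)=k\lser{t}[x,z_1,\dots,z_e]/(\bar h_1,\dots,\bar h_e)$ with $\det(\partial\bar h_i/\partial z_j)$ invertible \cite[Tag 00U9]{Stacks}. Clear denominators and lift the equations to $h_i\in\cur V\pow{t}[x,z]$. Let $\mathfrak P$ be the $p$-adic completion of the closure of $V(h)[1/p]$ in $\mathbb P^{d+e}_{\cur V\pow{t}}$. It is smooth over $\cur V\pow{t}$ along $X$, so together with its special fibre it gives a smooth and proper frame for $X$.

By \cite[Proposition 2.6]{LP1}, the affinoids $\{|t|\ge\eta,\ |x_i|\le\rho,\ |z_j|\le\rho\}$ are cofinal among the neighbourhoods of the tube of $X$. The limit of their rings is $A=W_{d+e}/(h)$. Cohomology commutes with this limit \cite[Lemma 1.15]{LP1}, and coherent sheaves on affinoids are acyclic. So, as in \cite[Proposition 2.5]{LP2}, the cohomology of $E$ is the de Rham cohomology of a finite $A$-module $M$, and \eqref{bc} is induced by $M\to M\otimes_A\hat A$. By Lemma \ref{push} we may regard $M$ as a $\nabla$-module on $\A^d$. It is convergent because the Taylor series of $\hat E$ in the \'etale coordinates $x_i$ converges on the open unit polydisc. Finally $\hat A\otimes_{\hat W_d}\hat A_U$ is a Monsky--Washnitzer algebra for $f^{-1}(U)$, which gives the last statement.
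\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call an open subset of $X$ \emph{small} if it is affine and admits an \'etale map to an affine space. Small open subsets form a basis which is closed under intersection. In characteristic $p$, every affine variety with an \'etale map to $\A^d$ also has a finite \'etale map to $\A^d$ \cite[\S5]{Ach}. So Lemma \ref{compare} applies to every small open subset. Base change holds there by Proposition \ref{affine} if (i) is assumed, and by Lemma \ref{soft}(i) if (ii) is assumed.

Both cohomology theories have a spectral sequence for a finite open cover; see \cite[Lemma 2.19]{LP2}, and recall that the cohomology of a non-embeddable variety is defined by Zariski descent. Under either assumption, base change therefore holds on every open subset. The equivalence of (i) and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
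Let $U\subset X$ be a dense small open subset. By the Mayer--Vietoris sequence, in either theory the cone of restriction from $X$ to $U$ is a direct sum over the points $\xi\in X\setminus U$. The summand at $\xi$ depends only on a neighbourhood of $\xi$. Choose this neighbourhood to be finite \'etale over $\A^1$. The sum of the contributions from the fibre through $\xi$ is then computed by Lemma \ref{gysin}, with $Y$ a point, after a finite extension of $\ell$. So each contribution is finite dimensional and satisfies base change.

On $U$ the groups $H^0$ are finite dimensional, since a horizontal section on $\A^1$ is determined by its value at $0$, and there is no cohomology in degree $>1$. Each of the three conditions thus holds for $X$ if and only if it holds for $U$. By Lemma \ref{compare} we are reduced to a $\nabla$-module on $\A^1$. There either finiteness condition implies base change, by Theorem \ref{line} or Lemma \ref{soft}(i). Conversely base change implies both, by Proposition \ref{converse}.
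\end{proof}

\begin{cor}
Let $X/k\lser{t}$ be smooth and $E\in\mathrm{Isoc}^\dagger(X/\ekd)$. Suppose that $\hat E$ is an iterated extension of overconvergent isocrystals on $X/\ek$ which admit Frobenius structures. Then $H^*_\rig(X/\ekd,E)$ is finite dimensional and \eqref{bc} is an isomorphism.
\end{cor}

\begin{proof}
The classical rigid cohomology of an overconvergent $F$-isocrystal on any variety is finite dimensional \cite[Theorem 1.2.1]{Kfin}. So condition (i) of Theorem \ref{main} holds.
\end{proof}

\section{A counterexample in dimension two}\label{s4}

In \S\ref{s2} the small denominators were constants. On a surface they can depend on $t$, and have zeros which accumulate at $|t|=1$. This is the source of the following example.

\begin{theo}\label{counter}
Suppose that $k$ is algebraically closed. There are a smooth surface $X/k\lser{t}$ and an $E\in\mathrm{Isoc}^\dagger(X/\ekd)$ of rank one such that $H^i_\rig(X/\ek,\hat E)=0$ for all $i$, while $H^3_\rig(X/\ekd,E)$ is infinite dimensional.
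\end{theo}

Put $\Lambda=\cur V\pow{t}$, with maximal ideal $\mathfrak m$, and $q=1+t$. Let $Z$ be an elliptic curve over $\cur V$ with ordinary reduction, $\omega$ a generator of its invariant differentials, and $\psi:\pi_1(Z)\to\Z_p$ a continuous surjection. For $b\in\Z_p$ the character $q^{b\psi}$ has finite image modulo each power of $\mathfrak m$. By \'etale descent it defines a line bundle with a stratification on each $Z_{\Lambda/\mathfrak m^i}$. Apply Grothendieck's existence theorem to $Z_\Lambda$ and to the infinitesimal neighbourhoods of its diagonal. We obtain stratified line bundles $\cur L_b$ on $Z_\Lambda/\Lambda$, with $\cur L_b\otimes\cur L_{b'}=\cur L_{b+b'}$. They are trivial modulo $\mathfrak m$. If $\zeta$ is a root of unity of $p$-power order with $\zeta^b=1$, then the specialisation of $\cur L_b$ at $q=\zeta$ is trivial together with its connection.

\begin{lem}\label{nontriv}
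For $b\ne0$, the line bundle $\cur L_b$ has no coherent cohomology on $Z_{k\lser{t}}$.
\end{lem}

\begin{proof}
It has degree zero, so we need only show that it is non-trivial. Modulo $(\pi,t^2)$, the bundle $\cur L_1$ is classified, up to sign, by the image of $\psi\bmod p$ under the injection $H^1_{\text{\'et}}(Z_k,\Z/p)\to H^1(Z_k,\cur O)$. It therefore gives a non-zero point of $\mathrm{Pic}^0(k\pow{t})\subset\mathrm{Pic}^0(k\lser{t})$. The bundle $\cur L_b$ is its pullback by the injective endomorphism $t\mapsto q^b-1$ of $k\pow{t}$.
\end{proof}

Let $\cur X$ be the $\mathbb G_m$-torsor over $Z_\Lambda$ with algebra of functions $\bigoplus_{n\in\Z}\cur L_n$, and put $X=\cur X_{k\lser{t}}$. As a frame we use the $p$-adic completion of the associated $\mathbb P^1$-bundle. A local generator $y$ of $\cur L_1$, with $\nabla y=y\otimes\mu$, is a fibre coordinate on $\cur X$. The closed form $\theta=dy/y-\mu$ does not depend on $y$, and $\omega,\theta$ is a basis of $\Omega^1_{\cur X/\Lambda}$.

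Define $n_1=1$, $n_{l+1}=n_l+p^{2n_l}$ and $a=-\lim n_l\in\Z_p$. Then
$$|a+n_l|=p^{-2n_l},$$
which also shows that $a\notin\Z$. Let $E$ be the pullback of $\cur L_a$ to $\cur X$, with $a\theta$ added to its connection. In other words
$$E=\bigoplus_{n\in\Z}\cur L_{a+n},\qquad\nabla_E=\nabla_{\cur L_{a+n}}+(a+n)\theta\ \text{ on the $n$-th summand.}$$
This integrable connection is overconvergent. Indeed, locally on $Z_\Lambda$ it is the tensor product of $\cur L_a$, of $d-a\mu$, and of the Kummer connection $d+a\,dy/y$, which is overconvergent because $a\in\Z_p$. The first two have Taylor series with integral coefficients. For $\cur L_a$ this is the stratification, and for $d-a\mu$ it is the $(-a)$-th power of the Taylor series of $\cur L_1$. So $E$ defines an object of $\mathrm{Isoc}^\dagger(X/\ekd)$.

\begin{proof}[Proof of Theorem \ref{counter}]
Cover $Z_\Lambda$ by two affine open subsets on which $\cur L_1$ is trivial, and let $Z_{12}$ be their intersection. The sets $\{|t|\ge\eta,\ \rho^{-1}\le|y|\le\rho\}$ are cofinal among the neighbourhoods of the tube of $X$, and each is covered by two affinoids. So $H^*_\rig(X/\ekd,E)$ is computed by the limit of the corresponding \v Cech--de Rham complexes, which lie in degrees $0$ to $3$. A cochain is a series $\sum_n\xi_n$, where $\xi_n$ has coefficients in $\cur L_{a+n}$ and $\|\xi_n\|\max(\rho^n,\rho^{-n})\to0$. Here the norms are the supremum norms defined by the integral models. The cohomology over $\ek$ has the same description, with $\ek$ in place of $\cur E_\eta$.

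Since $a+n\ne0$, Lemma \ref{nontriv} shows that the \v Cech differential of $\cur L_{a+n}$ over the valuation ring of $\ek$ is bijective modulo $\pi$. It is therefore an isometric isomorphism over $\ek$, for every $n$. So the \v Cech complex of each $\hat E\otimes\Omega^i$ is acyclic, and $H^*_\rig(X/\ek,\hat E)=0$.

Now choose a function on the closed fibre of $Z_{12}$ whose class in $H^1(Z_k,\cur O)$ is non-zero, and lift it to $f_l\in\Gamma(Z_{12},\cur L_{a+n_l})$ for each $l$. For an infinite set $S$ of positive integers put
$$c_S=\sum_{l\in S}p^{n_l}f_l\;\omega\wedge\theta.$$
This is a cochain of degree $3$, hence a cocycle. We claim that for disjoint infinite sets $S_1,\dots,S_h$, the classes of the $c_{S_i}$ are linearly independent over $\ekd$. This will finish the proof.

Suppose that $\sum b_ic_{S_i}$ is the coboundary of $\xi$, with $b_1\ne0$. Write $\xi=\xi'+\xi''\wedge\theta$, where $\xi'$ and $\xi''$ do not involve $\theta$. The relation is defined for some $\eta$ and $\rho$, and we may assume that $b_1$ is a unit of $\cur E_\eta$. Choose a root of unity $\zeta$ of $p$-power order with $|\zeta-1|>\eta$, and specialise at $q=\zeta$.

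For all large $l\in S_1$ we have $\zeta^{a+n_l}=1$, so $\cur L_{a+n_l}$ specialises to the trivial connection. Take the component $n=n_l$ of the relation, and then the coefficient of $\theta$. The contribution of $\xi''$ is a coboundary in the \v Cech--de Rham complex of $Z_{K(\zeta)}$. Hence
$$b_1(\zeta-1)\,p^{n_l}\,[f_l\,\omega]=\pm(a+n_l)\,[\xi'_{n_l}]\quad\text{in }H^2_{\mathrm{dR}}(Z_{K(\zeta)})=H^1(Z_{K(\zeta)},\Omega^1).$$
Norm this line by its integral lattice. Then $[f_l\,\omega]$ has norm one, and the $[\xi'_{n_l}]$ are bounded independently of $l$. Thus $|b_1(\zeta-1)|\,p^{-n_l}\le Cp^{-2n_l}$ for infinitely many $l$. This is impossible, since $b_1(\zeta-1)\ne0$.
\end{proof}

\end{document}
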